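# Lossy Lempel-Ziv Compression in Time Polynomial in the Compressed Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given query access to a string of length $n$ whose Lempel-Ziv (LZ77) parse has $z$ phrases, we compute in time $\mathrm{poly}(z,\log n,1/\epsilon)$ a parse with $O(z\log n)$ phrases that is correct at all but $\epsilon n$ positions. For the most compressible strings this is exponentially faster than reading the input. It follows that straight-line programs are learnable in polynomial time from membership queries under the uniform distribution.

The main tool is an algorithm that aligns two copies of a substring in any string with few distinct substrings of each length. We also give a slower algorithm for inputs that are only close to compressible. It yields a sublinear-time estimate of lossy LZ compressibility.

## 1 Introduction

A string with a short description contains little information. Can such a description be found in time that depends on its size, rather than on the length of the string?

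Raskhodnikova, Ron, Rubinfeld and Smith [16] began the study of compressibility in sublinear time. Let $C_{\rm LZ}(w)$ be the number of phrases in the LZ77 parse of $w\in\Sigma^n$, and let $d_\ell(w)$ be the number of distinct substrings of length $\ell$. In terms of $\delta=\delta(w)=\max_\ell d_\ell(w)/\ell$, their structural lemmas give
$$\delta\le C_{\rm LZ}(w)=O(\delta\log(2n/\delta)).$$
They used this relation to estimate $C_{\rm LZ}$ coarsely, proved that an $n^{o(1)}$-factor estimate needs $n^{1-o(1)}$ queries, and asked what can be done for lossy compression. We show that for lossy LZ one can produce the compressed string itself, in time polynomial in $\delta$ and $\log n$.

**Motivation.** Up to constant factors, $\delta$ is a lower bound on the sizes of grammars, macro schemes and the run-length Burrows-Wheeler transform [13]. An algorithm that is fast in terms of $\delta$ is therefore fast on every string that any of these schemes compresses well. This includes exponentially long strings given by a procedure that computes the $i$th symbol.

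**Lossless and Lossy Costs.** A *parse* divides a string into phrases, each a single symbol or a copy of a substring that starts earlier. LZ77 is a parse with the fewest phrases. Two strings of length $n$ are *$\epsilon$-close* if they differ in at most $\epsilon n$ positions. Let $C^\epsilon_{\rm LZ}(w)$ be the least LZ cost of a string that is $\epsilon$-close to $w$.

### 1.1 Results for Compressible Strings

**Theorem 1.** *There is a randomized algorithm that, given $n$, $\epsilon\in(0,1)$ and query access to $w\in\Sigma^n$, does the following with probability at least $2/3$. It halts in time $\mathrm{poly}(\delta,\log n,1/\epsilon)$ and outputs a parse, with $O(\delta\log(2n/\delta))$ phrases, of a string that is $\epsilon$-close to $w$. The algorithm is not told $\delta$.*

The size of the output matches the bound of [16] for LZ77 itself. Polynomial dependence on $\delta$ and on $1/\epsilon$ is necessary, and exact compression needs $\Omega(n)$ queries even for constant $\delta$ (Section 6).

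A straight-line program is a grammar that generates one string. Its size is $\Omega(\delta+\log n)$, so we obtain the following.

**Corollary 2.** *Straight-line programs, viewed as functions from positions to symbols, are learnable in polynomial time from membership queries under the uniform distribution.*

Few queries were known to suffice by Occam's razor [5], but that argument searches exponentially many parses. Angluin's algorithm [2] efficiently learns truth tables of small automata, where all copies are aligned to a known grid. Already in that case, uniform random samples cannot replace chosen queries, assuming local pseudorandom generators [7].

For general LZ-compressible strings, the algorithms we know of take time $n^{\Omega(1)}$ even when $C_{\rm LZ}$ is polylogarithmic. Kempa and Kociumaka [12] compute LZ77 of a packed binary string in time $O(n/\sqrt{\log n})$. Gibney, Jin, Kociumaka and Thankachan [9] compute it in quantum time $\tilde O(\sqrt{nC_{\rm LZ}})$. Fici, Prezza and Venturini [8] reconstruct a compressible string in time near-linear in $n$, using few queries of the form "is $u$ a substring?". These three results are lossless. Kosoy [14] predicts repetitive sequences while reading them in order.

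The difficulty is that a copy can lie at any offset. For unstructured strings, finding a shift takes about $\sqrt n$ queries [1, 3, 6]. We find shifts using *markers*, which are sparse patterns whose occurrences are far apart. A random walk moves from an occurrence of one marker to an occurrence of a rarer one, and searches for the end of any periodic stretch it meets. When the walk cannot continue, we define a new marker by the symbols read while replaying the last part of the walk. The bound on distinct substrings limits how often this happens.

The markers resemble Krieger's markers [15] and synchronizing sets [11], and the short tests we use for them recall deterministic sampling [18]. Those constructions have the whole string available. We refine the tests from their mistakes, in the spirit of [2].

### 1.2 Results for Nearly Compressible Strings

Theorem 1 relies on exact repetitions. At a higher cost we can tolerate adversarial noise.

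**Theorem 3.** *Let $\eta=c\epsilon^2/\log^3 n$ for a small constant $c>0$, and let $k$ be the least value of $\delta(v)$ over strings $v$ that are $\eta$-close to $w$. There is a randomized algorithm, not told $k$, that with probability at least $2/3$ runs in time $\sqrt{nk}\cdot\mathrm{poly}(\log n,1/\epsilon)$ and outputs a parse, with $k\cdot\mathrm{poly}(\log n,1/\epsilon)$ phrases, of a string that is $\epsilon$-close to $w$.*

The number $\widehat C$ of phrases is thus an estimate of lossy compressibility for every input:
$$C^\epsilon_{\rm LZ}(w)\le\widehat C\le C^\eta_{\rm LZ}(w)\cdot\mathrm{poly}(\log n,1/\epsilon).$$

### 1.3 Further Research

Our proof of Theorem 1 gives exponent 8 for $\delta$, which we have not tried to reduce. We do not know whether the time can be made nearly linear in $\delta$, or whether noise can be tolerated with polylogarithmic dependence on $n$.

### 1.4 Organization

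Section 2 fixes notation. Section 3 reduces Theorem 1 to an alignment problem, which Section 4 solves. Section 5 proves Theorem 3, and Section 6 gives lower bounds.

## 2 Preliminaries

We index $w$ from 0 and extend it periodically to $\mathbb Z$. A *window* is a substring $w[a,b)$ of the extension. Let $h=\lceil\log_2 n\rceil$, where $n\ge2$. Operations on symbols and positions take unit time, and $C$ denotes a sufficiently large constant.

An integer $k$ is *valid* if, for every $\ell$, there are at most $k\ell$ distinct windows of length $\ell$. The extension adds at most $\ell$ windows of length $\ell$, so every $k\ge\delta+1$ is valid.

A *pattern* is a map $P$ from a finite set of integers to $\Sigma$. Its *radius* is the largest absolute value in its domain. It *occurs* at $x$ if $w[x+i]=P(i)$ throughout its domain. It is *$\ell$-separated* if distinct occurrences are at distance at least $\ell$.

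## 3 Compressible Strings

### 3.1 Structural Lemmas

Let $k$ be valid. For a given $\ell$, let $\mathrm{first}(a)$ be the least $p\ge0$ with $w[p,p+5\ell)=w[a-2\ell,a+3\ell)$. The first lemma is the counting argument used for block trees in [13].

**Lemma 4.** *A set of values of $\mathrm{first}$ that are pairwise more than $\ell$ apart has at most $6k+1$ elements. If $|\mathrm{first}(a)-\mathrm{first}(b)|\le\ell$, then $b^*=b+\mathrm{first}(a)-\mathrm{first}(b)$ satisfies*
$$w[a-\ell,a+2\ell)=w[b^*-\ell,b^*+2\ell).\tag{1}$$

**Lemma 5.** *Let $P_1,\dots,P_t$ be $\ell$-separated patterns of radius at most $\rho$, with $P_u$ occurring at $x_u$. Then $t\le k(2\rho/\ell+1)$ in each of two cases:*

*(a) the patterns are all equal, and the windows of radius $\rho$ around the $x_u$ are distinct;*

*(b) for $u<v$, the pattern $P_u$ does not occur within distance $\ell$ of $x_v$.*

**Proof of Lemma 4.** At most one value in the set is below $\ell$. For each other value $p$ and each $0\le i<\ell$, take the window of length $6\ell$ starting at $p-i$. It contains $w[p,p+5\ell)$, so it has no earlier occurrence at a nonnegative position. These windows are therefore distinct, and there are at most $6k\ell$ of them. For (1), both sides equal $w[\mathrm{first}(a)+\ell,\mathrm{first}(a)+4\ell)$. ∎

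**Proof of Lemma 5.** For $0\le i<\ell$, let $V(u,i)$ be the window of length $2\rho+\ell$ starting at $x_u-\rho-i$. Suppose $V(u,i)=V(v,i')$ with $u\le v$. Then $P_u$ occurs at $x_v+i-i'$, which in case (b) forces $u=v$. So in both cases $P_u=P_v$, and separation gives $i=i'$. In case (a) this forces $u=v$. Hence the $t\ell$ windows are distinct, and $t\ell\le k(2\rho+\ell)$. ∎

### 3.2 Reducing Compression to Alignment

An *alignment request* is a triple $(a,b,\ell)$ with $1\le\ell\le n$. An answer is either "none" or a position $b'$ with $|b'-b|\le2\ell$. The answer $b'$ is *$\theta$-correct* if $w[a,a+\ell)$ and $w[b',b'+\ell)$ are $\theta$-close. The answer "none" is $\theta$-correct if no $b^*$ with $|b^*-b|\le\ell$ satisfies (1).

**Theorem 6.** *Given a valid $k\le n$, $\theta\in(0,1)$ and $q$, one can answer $q$ adaptively chosen requests in total time $\mathrm{poly}(k,q,\log n,1/\theta)$, so that with probability at least $0.9$ all answers are $\theta$-correct.*

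We use Theorem 6 to build an approximate version of a block tree [4]. A *level-$t$ block* is an interval $[a,a+\ell_t)$, where $\ell_t=8^t$ and $a\ge0$ is a multiple of $\ell_t$. We name a block by its left end.

**Algorithm I: Compression with a valid $k\le n$**

1. Set $\theta=\epsilon/(5h)$. Let $T$ be largest with $\ell_T\le n/k$, and let $U_T$ be the union of the level-$T$ blocks that meet $[0,n)$.
2. For $t=T,\dots,1$:
   - Process the level-$t$ blocks $a$ of $U_t$ from left to right. Request $(a,b,\ell_t)$ for every previously kept level-$t$ block $b\ge2\ell_t$. If some request returns $b'$, give $a$ the shift $b'-a$. Otherwise *keep* $a$.
   - Let $U_{t-1}$ be the union of the sets $[b-2\ell_t,b+3\ell_t)\cap[0,\infty)$ over the kept blocks $b$.
3. For $p\in[0,n)$, let $\mathrm{lev}(p)$ be the least $t$ with $p\in U_t$. If it is 0, set $\hat w[p]=w[p]$. Otherwise set $\hat w[p]=\hat w[p+\Delta]$, where $\Delta$ is the shift of the level-$\mathrm{lev}(p)$ block containing $p$.

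**Proof of Theorem 1.** Assume that all answers are $\theta$-correct.

*The output is a parse.* Let $\mathrm{lev}(p)=t\ge1$. The block of $p$ was not kept, so its shift $\Delta$ came from a kept block $b$ to its left. Since $p\notin U_{t-1}$, we have $p\ge b+3\ell_t$. On the other hand, $p+\Delta\in[b-2\ell_t,b+3\ell_t)$. Thus $0\le p+\Delta<p$ and $\mathrm{lev}(p+\Delta)<t$. Cutting $[0,n)$ at the ends of all blocks of all the $U_t$ therefore gives a parse of $\hat w$.

*Size.* By Lemma 4, the kept blocks $b\ge2\ell_t$ have values of $\mathrm{first}$ more than $\ell_t$ apart. So at most $6k+3$ blocks are kept per level, and each $U_t$ has $O(k)$ blocks. There are $O(k\log(2n/k))$ phrases and $q=O(k^2h)$ requests.

*Correctness.* Let $\phi_t$ apply their shifts to the positions of level $t$ and fix all other positions. Let $f_T$ be the identity on $[0,n)$, and let $f_{t-1}=\phi_t\circ f_t$. Then $\hat w[p]=w[f_0(p)]$.

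Each point of $U_{t'-1}$ is joined, within $U_{t'-1}$, to a kept block of $U_{t'}$. Hence every maximal interval of $U_0\cup\dots\cup U_{t-1}$ contains a whole level-$t$ block. It follows that the positions of level $t$ within one level-$t$ block form an interval. So the block splits into at most three intervals on which $\phi_t$ is a translation.

We claim that $[0,n)$ splits into at most $2n/\ell_t$ intervals on which $f_t$ is a translation. This holds for $t=T$. If it holds for $t$, the images of these intervals meet at most $n/\ell_t+4n/\ell_t$ level-$t$ blocks, counted with multiplicity. So $f_{t-1}$ needs at most $15n/\ell_t\le2n/\ell_{t-1}$ intervals.

Each of those $5n/\ell_t$ blocks has at most $\theta\ell_t$ positions $y$ with $w[\phi_t(y)]\ne w[y]$. Each level thus introduces at most $5\theta n$ errors, for a total of at most $\epsilon n$.

*Unknown $\delta$.* For $k=2,4,8,\dots$, run Algorithm I $O(h)$ times with error parameter $\epsilon/2$, aborting any run that exceeds its time or size bound. Compare each output with $w$ at $O(h/\epsilon^2)$ random positions, and accept if the observed error is at most $3\epsilon/4$. Computing a symbol of $\hat w$ takes at most $h$ shifts. If $k$ reaches $n$, output $w$ symbol by symbol. With probability at least $2/3$, we stop with an $\epsilon$-close string and $k\le4\delta$. ∎

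## 4 An Algorithm for Alignment

This section proves Theorem 6. Let $\sigma=2^{-g}$ be the largest power of two not exceeding $\theta/(128h^2)$, and set
$$\gamma=8h\sigma,\qquad\Lambda=32h/\sigma,\qquad N=7k\Lambda,\qquad W=q+4h^2N^2,$$
$$\pi=\frac1{100h^2\Lambda NW},\qquad s=\Big\lceil\frac{Ch}{\sigma^2}\log\frac{nq}{\sigma}\Big\rceil,\qquad R=\Big\lceil\frac{4s}{\pi}\ln\frac1\sigma\Big\rceil.$$

We use two facts about $s$ independent samples. They estimate a probability to within $\sigma$, and they hit any given event of probability $\Omega(\sigma/h)$. Conditioned on the past, each use fails with probability $\exp(-\Omega(\sigma^2s/h))$. There will be $\mathrm{poly}(n,q,s,1/\sigma)$ uses, counting one per residue modulo $n$ when a statement concerns all positions. We assume that none fails, at a cost of $0.01$ in probability.

### 4.1 Markers

We maintain a growing dictionary of patterns called *markers*, each with a level $j<h$. A marker $P$ comes with a randomized procedure $\mathrm{Find}_P(y)$ that returns at most $3\Lambda$ positions. This *finder* specifies its queries and outputs as offsets from $y$, determined by its coins and the symbols it has read. Every marker $P$ of level $j$ will have three properties.

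- **(M1)** $P$ is $2^j$-separated and has radius at most $\Lambda2^j$. If $j>0$, it extends a marker of level $j-1$, called its parent.
- **(M2)** The windows of length $2^{j+1}-1$ starting at any two occurrences of $P$ differ in at most $\sigma2^j$ places.
- **(M3)** $\mathrm{Find}_P(y)$ queries only within distance $\Lambda2^j$ of $y$. If $P$ occurs at $x$ and $|x-y|\le2^{j+1}$, then $x\in\mathrm{Find}_P(y)$ with probability at least $1-3\gamma j\ge3/4$.

The markers of level 0 are the patterns $\{0\mapsto c\}$ for the symbols $c$ of $w$, stored when first needed. Their finders return $\{y-2,\dots,y+2\}$.

Markers and finders never change. Each marker $P$ of level $j$ also has three lists, which grow:

- its *test*, a subset of its domain, initially $\{0\}$;
- its *steps*, integers in $[2^j,2^{j+1})$, initially none;
- its *links*, pairs $(e,Q)$ with $|e|\le2^{j+1}$ and $Q$ of level $j+1$, initially none.

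A position $x$ *passes* $P$ if $w[x+i]=P(i)$ for all $i$ in the test. Occurrences always pass, and any other passing position is a *false positive*. Finders will use only tests, never whole markers. This prevents costs from multiplying from one level to the next.

### 4.2 The Walk

Fix $B=[a,a+\ell)$ with $2\Lambda\le\ell\le n$. Let $J$ be largest with $\Lambda2^{J+1}\le\ell$, so that $J<h$.

**Algorithm II: A walk on $B$**

1. Choose $x$ uniformly in $[a,a+2^{J+g})$. Let $P$ be the level-0 marker occurring at $x$.
2. For $j=0,\dots,J-1$:
   - **(a)** If both $x-d$ and $x+d$ pass $P$ for some step $d$ of $P$, take the first such step and set $x\leftarrow\mathrm{Break}(x,P,d)$.
   - **(b)** If $x+e$ passes $Q$ for some link $(e,Q)$ of $P$, take the first such link and set $(x,P)\leftarrow(x+e,Q)$. Otherwise stop: the walk is *stuck* at $(x,P)$.
3. Stop: the walk is *anchored* at $(x,P)$.

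Break looks for a place where the occurrences of $P$ on the *lattice* $x+d\mathbb Z$ are interrupted. For a lattice point $c$, let
$$S_m(c)=\{c+td:0\le t<2^m\},\qquad I_m(c)=S_m(c)\cup\{c+2^md\}.$$
Let $F_m(c)$ be the fraction of points of $S_m(c)$ at which $P$ does not occur.

The subroutine $\mathrm{Probe}(m,I)$ draws $s$ uniform points $c$ from a set $I$ of consecutive lattice points. It estimates each $F_m(c)$ by the fraction of $s$ uniform points of $S_m(c)$ that do not pass $P$. It returns a drawn point whose estimate is closest to $\gamma$. At level $j$, the *rank* of this probe is $j+m$.

**Algorithm III: $\mathrm{Break}(x,P,d)$ at level $j$**

1. If some point of $S_g(x)$ does not pass $P$, return the lattice point preceding the first such point.
2. *Ascent.* Let $M=J+g-j$. For $m=g,\dots,M$:
   - If $m<M$, let $I=I_m(x)$. If $m=M$, let $I$ consist of the lattice points in the smallest interval containing $B\cup\{x\}$.
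   - Set $c\leftarrow\mathrm{Probe}(m,I)$. If the estimate at $c$ is within $3\sigma$ of $\gamma$, go to Step 3.

   If the loop finishes, stop the walk: it is *periodic* at $(x,P,d)$.
3. *Descent.* While $m>g$, set $m\leftarrow m-1$ and $c\leftarrow\mathrm{Probe}(m,I_m(c))$.
4. Return a passing point of $S_g(c)$ that has one passing and one non-passing neighbor in $S_g(c)$. If there is none, the walk fails.

Two bounds on movement hold for every execution. First, let $j+g\le r<J+g$. If a call of Break makes no probe of rank above $r$, then all points it tests lie in $[x,x+2^{r+2})$. Second, each level increases the distance of $x$ from $B$ by at most $2^{J+g+2}$. So $x$ always lies within distance $\Lambda2^J$ of $B$.

The walks made by the main algorithm are *audited*. Whenever a position passes a test, we check the whole marker there, and we abort the walk at the first false positive.

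**Lemma 7.** *In an audited walk that is not aborted, the following hold.*

*(i) Step 4 of Break does not fail, and every descent probe returns a point $c$ with $F_m(c)\le3\gamma/2$.*

*(ii) If Break returns $x'$, then $P$ occurs at $x'$ and at exactly one of $x'\pm d$.*

*(iii) If the walk is periodic at $(x,P,d)$, then $P$ occurs at all but at most $2\gamma\ell/d$ lattice points of $B$.*

**Proof.** Such a walk coincides with the walk that uses the same coins and whole markers in place of tests, so we analyze the latter. Every probe has $|I|=O(h2^m)$. Hence all its estimates are accurate to within $\sigma$, and every point of $I$ is within $\sigma2^m$ lattice steps of a drawn point. The function $F_m$ changes by at most $2^{-m}\le\sigma$ per lattice step. So, with $\mu=\min_I|F_m-\gamma|$, the returned point has its estimate within $\mu+2\sigma$ of $\gamma$ and its true value within $\mu+3\sigma$.

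A successful ascent ends with $|F_m(c)-\gamma|\le4\sigma$. The value $F_m(c)$ is the average of $F_{m-1}$ at the two ends of $I_{m-1}(c)$. Some point of that set therefore has $F_{m-1}$ within $\sigma$ of $F_m(c)$, and each descent probe increases the deviation from $\gamma$ by at most $4\sigma$. The deviation never exceeds $4h\sigma=\gamma/2$.

In particular, the final set $S_g(c)$ contains a non-occurrence, and more than half of its $2^g$ points are occurrences. Two of these are adjacent, and an end of their run is a point of the kind required in Step 4. This proves (i). Item (ii) follows from Steps 1 and 4, since $x$ and $x+d$ are occurrences.

For (iii), we show by induction that $F_m<\gamma$ on the set $I$ of each ascent probe. We have $F_g(x)=0$, and for $m>g$ the value $F_m(x)$ is an average of two values on the previous set. Thus $F_m(x)<\gamma$. If $F_m\ge\gamma$ somewhere on $I$, then $\mu\le\sigma$ and the ascent would have stopped.

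Now cover the lattice points of $B$ by consecutive sets $S_M(c)$ with $c\in B$. They contain at most $\gamma(\ell/d+1+2^M)$ non-occurrences. This is at most $2\gamma\ell/d$, because $2^Md\le\ell/32$. ∎

### 4.3 Updating the Dictionary

Every aborted or stuck walk causes one update.

Suppose $y$ is a false positive for $P$. Order the domain of $P$ so that the positions of each ancestor precede those added later. We *correct* the test by adding the first $i$ with $w[y+i]\ne P(i)$.

Now suppose an audited walk is stuck at $(x,P)$, where $P$ has level $j$. Let $r=j+g$. We single out one random choice of the walk, called its *origin*.

- **Case 1: the walk made a descent probe of rank $r$.** The origin is the last such probe. Let $P'$, $d$ and $m$ be its marker, step and parameter, let $c$ be the point it returned, and put $\lambda=2^md$.
- **Case 2: it made no such probe.** The origin is the choice of the starting point. Divide $[a,a+2^{J+g})$ into cells of length $\lambda=2^r$. Let $[c,c+\lambda)$ be the cell containing the start, and put $d=1$.

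In both cases $2^r\le\lambda<2^{r+1}$. A continuation of the walk from the origin *reaches* $(x',P)$ if it completes Step 2(a) of level $j$ at position $x'$ with marker $P$, without making a probe of rank above $r$.

The stuck walk itself reaches $(x,P)$, because a later ascent above rank $r$ would have been followed by a descent through rank $r$. Continuations that stay within rank $r$ do not depend on $B$ or $J$. By the first bound on movement, they test only points within distance $(5h+2)2^r$ of the point produced by the origin. In particular, $|x-c|\le8h2^r$.

The next procedure has the offset $c-x$, the parameters of the origin, and the current tests, steps and links built in as constants.

**Algorithm IV: $\mathrm{Replay}(y)$**

1. Choose $y'$ uniformly in $y+(c-x)+[0,\lambda)$. Let $L=\mathrm{Find}_{P'}(y')$ in Case 1, and $L=\{y'\}$ in Case 2.
2. For each $p\in L$, repeat $R$ times:
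   - Choose $c'$ uniformly in $(p+d\mathbb Z)\cap[y'-2\lambda,y'+2\lambda)$.
   - Continue the walk, unaudited, as if the origin had produced $c'$. End it after Step 2(a) of level $j$, or earlier if it stops or calls for a probe of rank above $r$.
   - If it reaches some $(x',P)$, *record* $x'$.
3. Return the set of recorded positions if it has at most $3\Lambda$ elements, and the empty set otherwise.

**Algorithm V: Update after a walk stuck at $(x,P)$**

1. For each marker $Q$ of level $j+1$, run $\mathrm{Find}_Q(x)$ $s$ times. If some output $x+e$ with $|e|\le2^{j+1}$ is an occurrence of $Q$, add the link $(e,Q)$ to $P$ and stop.
2. Run $\mathrm{Replay}(x)$ $s$ times. If some recorded position is not an occurrence of $P$, it is a false positive. Correct the test of $P$ and stop.
3. If, for some $0<e<2^{j+1}$, both $x-e$ and $x+e$ were recorded in these runs, add the step $e$ to $P$ and stop.
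4. Create a marker $Q$ of level $j+1$, with $Q(i)=w[x+i]$ and $\mathrm{Find}_Q=\mathrm{Replay}$. Its domain consists of the domain of $P$, all offsets queried by the $s$ runs of Replay, and $s$ uniform offsets from $[0,2^{j+2})$.

The next three lemmas are proved together by induction over the updates. In each proof, the markers already present satisfy (M1)–(M3).

**Lemma 8.** *Each level has at most $N$ markers. Each marker receives at most $hN$ corrections, $N$ links and $N$ steps. Hence there are at most $4h^2N^2$ updates.*

**Lemma 9.** *Except with probability $0.03$, every stuck walk among the first $W$ walks has the following property. Conditioned on the history before its origin (in Case 2, on the cell), an unaudited continuation reaches the pair $(x,P)$ at which the walk was stuck with probability at least $\pi$.*

**Lemma 10.** *A marker created from a walk with this property satisfies (M1)–(M3).*

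**Proof of Lemma 8.** Level 0 has at most $k$ markers. Suppose a marker of level $j+1$ is created at $x$. By (M3) and Step 1, no older marker of that level occurs within distance $2^{j+1}$ of $x$. Lemma 5(b) bounds the number of these markers by $k(2\Lambda+1)\le N$.

The *context* of an occurrence of a level-$j$ marker is the window of radius $3\Lambda2^j$ around it. By Lemma 5(a), each marker has at most $N$ contexts.

*Corrections.* A false positive $y$ for $P$ is an occurrence of the level-0 ancestor of $P$. Take the highest ancestor that occurs at $y$. The context of this occurrence determines the position added to the test. So at most $hN$ positions can ever be added. Each correction adds a new one, since $y$ passed.

*Links.* Once a link has been added at $x$, it is available at every occurrence with the same context. No walk is stuck at such an occurrence again.

*Steps.* When $e$ is added, $P$ occurs at $x-e$, $x$ and $x+e$, so $e\ge2^j$. Suppose the walk called Break at level $j$, with step $d$. By Lemma 7(ii), exactly one of $x\pm d$ is an occurrence. Since $|d-e|<2^j$, separation gives $d=e$, which is a contradiction. So no step in the list applied at $x$. A step added earlier from the same context would have applied, so each context contributes at most one step. ∎

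**Proof of Lemma 9.** Fix a walk, a level $j$, and a possible origin for that level. The origin is either the start, or the descent probe of rank $j+g$ at a given level $i\le j$. There are at most $h^2$ such choices per walk.

Condition as in the statement. All positions that can be reached lie within distance $\Lambda2^j$ of one point. By separation and Lemma 8, at most $3\Lambda N$ pairs $(x,P)$ in this range consist of a level-$j$ marker and one of its occurrences. The probability of reaching such a pair that has probability below $\pi$ is thus at most $3\Lambda N\pi$.

A stuck audited walk coincides with the unaudited walk that uses the same coins. The union bound gives $3h^2\Lambda NW\pi\le0.03$. ∎

**Proof of Lemma 10.** *Radius.* In $\mathrm{Replay}(y)$ we have $|y'-y|\le(8h+2)2^r$ and $|c'-y'|\le2^{r+2}$. So $y'$ and all tested points lie within distance $22h2^r\le\Lambda2^j$ of $y$. The tests and $\mathrm{Find}_{P'}$ reach at most $\Lambda2^j$ farther. This gives the radius bounds in (M1) and (M3).

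*Property (M2).* Suppose the windows of length $2^{j+2}$ at $y$ and at $x$ differ in more than $\sigma2^j$ places. Then one of the uniform offsets of Step 4 is such a place, so $Q$ does not occur at $y$. The triangle inequality gives (M2).

*Replay finds $x$.* In $\mathrm{Replay}(x)$, the point $y'$ is uniform in $[c,c+\lambda)$. Consider Case 1, and let $p$ be the last point of $S_m(c)$ not exceeding $y'$. This point is uniform in $S_m(c)$, so by Lemma 7(i) it is an occurrence of $P'$ with probability at least $1-3\gamma/2$. If it is, then $p\in L$ with probability at least $1-3\gamma j$, by (M3) and $y'-p<d$.

The origin drew from a set $I$ that contains $c$ and has diameter $\lambda$. Hence $I\subseteq[y'-2\lambda,y'+2\lambda)$. The origin returns any given point of $I$ with probability at most $s/2^m$, while a trial from $p$ chooses it with probability $1/(4\cdot2^m)$. By the property in Lemma 9, each trial from $p$ reaches $(x,P)$ with probability at least $\pi/(4s)$. In Case 2, the same comparison with the cell gives $\pi/4$. In both cases, all $R$ trials miss with probability at most $\sigma$.

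The probability of recording a non-occurrence is at most $\sigma$, since otherwise Step 2 of Algorithm V would have found one. At most $2\Lambda+1$ occurrences of $P$ are in range, so if only occurrences are recorded, the set is returned. Altogether,
$$\Pr[x\notin\mathrm{Replay}(x)]\le3\gamma j+3\gamma/2+2\sigma.\tag{2}$$

*Replay finds every occurrence of $Q$.* Fix a position $y$. Suppose that, with probability above $\sigma$, $\mathrm{Replay}(x)$ queries an offset $i$ with $w[x+i]\ne w[y+i]$. Then one of the $s$ runs does so, and $Q$ does not occur at $y$. Consequently, for every occurrence $y$ of $Q$, runs with the same coins satisfy
$$\Pr[\mathrm{Replay}(y)-y=\mathrm{Replay}(x)-x]\ge1-\sigma.\tag{3}$$

Replay depends on its argument only through $y'$. Moving the argument by at most $2^{j+2}$ changes the distribution of $y'$ by at most $2^{j+2}/\lambda\le4\sigma$ in total variation. Together with (2) and (3), this bounds the failure probability in (M3) by
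$$3\gamma j+3\gamma/2+7\sigma\le3\gamma(j+1).$$

*Separation.* Suppose $Q$ occurs at $y$ and at $y+e$, where $0<e<2^{j+1}$. By (M3), $\mathrm{Replay}(y)$ contains $y+e$ with probability at least $3/4$. By (3), $\mathrm{Replay}(x)$ contains $x+e$ with probability at least $1/2$. Exchanging the two occurrences gives the same bound for $x-e$. Both positions would then have been recorded, and Algorithm V would have stopped before Step 4. ∎

### 4.4 Answering Requests

A request with $\ell<2\Lambda$ is answered by exhaustive search. For the others we proceed as follows.

**Algorithm VI: Answering $(a,b,\ell)$**

1. Run audited walks on $B=[a,a+\ell)$, updating the dictionary, until one is anchored at $(x,P)$ or periodic at $(x,P,d)$.
2. Let $\Delta_0$ range over $[b-a-\ell,b-a+\ell]$ in increments of $2^J$. For each value, repeat $s$ times:
   - Let $x_1=x$ if the walk is anchored. Otherwise let $x_1$ be a uniform point of $(x+d\mathbb Z)\cap B$.
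   - For each $x'\in\mathrm{Find}_P(x_1+\Delta_0)$, make $b'=a+x'-x_1$ a candidate.
3. For each candidate with $|b'-b|\le2\ell$, compare $w[a,a+\ell)$ and $w[b',b'+\ell)$ at $s$ uniform offsets. Return a candidate whose observed fraction of mismatches is at most $3\theta/4$. If there is none, return "none".

**Proof of Theorem 6.** By Lemma 8 there are at most $W$ walks. By Lemmas 9 and 10, the dictionary satisfies (M1)–(M3) throughout, except with the probabilities already counted, which sum to $0.04$.

*Correctness.* Any returned position is $\theta$-correct by Step 3. Suppose that some $b^*$ with $|b^*-b|\le\ell$ satisfies (1), and let $\Delta^*=b^*-a$. Consider a value $\Delta_0$ within $2^J$ of $\Delta^*$.

If the walk is anchored, the pattern $P$ at $x$ lies within distance $2\Lambda2^J\le\ell$ of $B$. By (1), $P$ occurs at $x+\Delta^*$. By (M3), $b^*$ becomes a candidate.

If the walk is periodic, then $d\le2^J$ and $2^{J+1}\le\sigma\ell$. Let $v$ be the string of period $d$ that agrees with $w$ on $[x,x+d)$. By Lemma 7(iii) and (M2), the number of positions of $B$ where $v$ and $w$ differ is at most
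$$d+2\gamma\ell+\sigma(\ell+d)\le3\gamma\ell.$$

Choose a multiple $f$ of $d$ with $|\Delta^*+f-\Delta_0|<d$. Then $|f|\le\sigma\ell$. With probability at least $1/2$, the point $x_1+f$ is an occurrence of $P$ in $B$. In that case $P$ occurs at $x_1+f+\Delta^*$ by (1), and (M3) applies to this occurrence. So $b^*+f$ becomes a candidate.

By (1), the window at this candidate equals $w[a+f,a+f+\ell)$. Comparing with $v$ shows that it differs from $w[a,a+\ell)$ in at most $6\gamma\ell+|f|\le7\gamma\ell\le\theta\ell/2$ places. Thus in both cases Step 3 returns a position.

*Query and time complexity.* An unaudited walk applies $O(hN+h^2s^2)$ tests, each of size at most $hN+1$. Its cost $\tau$ is therefore polynomial, whatever the sizes of the markers. A finder calls at most one finder of lower level, once, and makes at most $3\Lambda R$ partial walks. So it costs $O(h\Lambda R\tau)$, and a marker has size $O(h^2s\Lambda R\tau)$. Audits, updates and Algorithm VI make polynomially many finder calls and marker checks.

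For $q=O(k^2h)$, up to factors $\mathrm{poly}(h,1/\theta)$, we have $\tau=k^2$ and $R=k^3$. Each of the $k^2$ walks then costs $k^6$, including its update, for a total of $k^8$. ∎

## 5 Nearly Compressible Strings

Here we align blocks by the square-root method for shifts [1, 3], using sampled fingerprints [10]. To keep the noise from multiplying across scales, each block copies from a place where the error so far is not much larger than its own.

Pad $w$ and $v$ with a fixed symbol so that $n$ is a power of two, and adjust $k$ and $\epsilon$ by constant factors so that $k$ is valid for $v$. We may assume $k\le n$ and $\epsilon\ge1/n$, since otherwise we can read all of $w$. In this section, $\sigma=\epsilon/(10h)$, $s=\lceil Ch/\sigma\rceil$ and $m=\lceil Ckh/\sigma^3\rceil$.

We define strings $w_0=w,w_1,\dots,w_T$, where $T=\lfloor\log_2(n/k)\rfloor$. Their symbols are computed on demand. At stage $t$, let $\ell=2^t$ and $u=\max\{1,\lfloor\sigma\sqrt\ell\rfloor\}$. Blocks are now aligned intervals of length $\ell$. Let $E(y)$ be the fraction of $[y,y+\ell)$ on which $w_{t-1}$ and $w$ differ.

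**Algorithm VII: Stage $t$**

1. Choose $m$ uniform blocks as *sources*. The *entries* of a source $b$ are the points $y\in b+u\mathbb Z$ with $|y-b|\le\ell$. Estimate $E(y)$ to within $\sigma$ for all entries of $b$, using one sample of $O(h/\sigma^2)$ positions of $[b-\ell,b+2\ell)$.
2. Choose $Ch$ independent fingerprints $f(y)=(w[y+i_1],\dots,w[y+i_s])$, with uniform offsets in $[0,\ell)$. For each fingerprint and each value it takes on the entries, store an entry with that value and the least estimate.
3. To define $w_t$ on a block $a$, look up $f(a+i)$ for all $f$ and all $0\le i<u$. Among the entries found, let $y$, found at offset $i$, have the least estimate. Set $w_t[a,a+\ell)=w_{t-1}[y-i,y-i+\ell)$. If no entry is found, copy from any source.

**Proof of Theorem 3.** *Correctness.* With high probability, all estimates are accurate, and any two length-$\ell$ windows that share a fingerprint are $\sigma$-close. Since $i\le\sigma\ell$, the error rate of $w_t$ on a block that finds an entry $y$ is at most $E(y)+3\sigma$.

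Call a block $a$ *clean* if $v$ and $w$ differ in at most $\ell/(4s)$ positions of $[a-2\ell,a+3\ell)$. The fraction of blocks that are not clean is at most $20s\eta\le\sigma$.

Group the clean blocks by the pair
$$\big(\lfloor\mathrm{first}(a)/(\sigma\ell)\rfloor,\ \lfloor E(a)/\sigma\rfloor\big),$$
where $\mathrm{first}$ refers to $v$. By Lemma 4, the values of $\mathrm{first}$ are covered by $6k+1$ intervals of length $2\ell$, so there are $O(k/\sigma^2)$ groups. With high probability, the groups that contain no source hold at most a $\sigma$ fraction of all blocks.

Suppose $a$ is in the same group as a source $b$. Lemma 4 gives $b^*$ with $|b^*-b|\le\sigma\ell$ that satisfies (1) for $v$. Choose $0\le i<u$ so that $y^*=b^*+i$ is an entry of $b$. Both blocks are clean, so the windows of $w$ at $a+i$ and at $y^*$ differ in at most $\ell/(2s)$ places. Each fingerprint matches with probability at least $1/2$, and with high probability one does. The chosen entry therefore satisfies
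$$E(y)\le E(y^*)+2\sigma\le E(b)+4\sigma\le E(a)+5\sigma.$$
The error rate of $w_t$ on this block is at most $E(a)+8\sigma$. Counting the remaining blocks as entirely wrong, a stage adds at most $10\sigma$ to the relative distance from $w$. So $w_T$ is $\epsilon$-close to $w$.

*Query and time complexity.* We omit factors $\mathrm{poly}(h,1/\epsilon)$. A symbol of $w_t$ requires one execution of Step 3 per stage, which costs $2^{t/2}$ in all. Stage $t$ has $k2^{t/2}$ entries and evaluates $k$ symbols of $w_{t-1}$. The total is $k2^{T/2}\le\sqrt{nk}$.

*The parse.* For $t=1,\dots,T$ in order, concatenate the windows $w_{t-1}[b-2^{t+1},b+2^{t+1})$ of all stage-$t$ sources $b$. Then append $w_T$. Step 3 gives a parse of this string with $O(mh)$ phrases, in which no copy overlaps its source.

Rytter's construction [17] turns such a parse with $z$ phrases, of a string of length $n'$, into a straight-line program of size $O(z\log n')$ and height $O(\log n')$, in time $O(z\log n')$. Restrict this program to the unpadded part of $w_T$, and replace every repeated nonterminal by a copy. The result is a parse with $k\cdot\mathrm{poly}(h,1/\epsilon)$ phrases.

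Finally, we find $k$ by doubling and testing the output, as in the proof of Theorem 1. ∎

## 6 Lower Bounds

**Theorem 11.** *Consider algorithms that output, with probability at least $2/3$, a description of a string $\epsilon$-close to a binary input, where $0\le\epsilon\le1/10$.*

1. *They need $\Omega(\min\{n,1/\epsilon\})$ queries, even on inputs with $\delta=O(1)$.*
2. *For $k$ dividing $n$, they need $\Omega(k)$ queries on inputs with $\delta\le2k$.*

**Proof.** For Item 1, compare $0^n$ with a string that has one randomly placed run of $\lfloor2\epsilon n\rfloor+1$ ones. No string is $\epsilon$-close to both. An algorithm making $Q$ queries sees a one with probability $O(Q(\epsilon+1/n))$.

For Item 2, take $k$ uniform bits and repeat each of them $n/k$ times. Suppose at most $k/100$ queries are made. On the unqueried blocks, the expected fraction of correct output symbols is $1/2$. Success requires this fraction to exceed $0.89$. By Markov's inequality, that has probability below $2/3$. ∎

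## References

1. A. Andoni, H. Hassanieh, P. Indyk, D. Katabi. Shift finding in sub-linear time. SODA 2013.
2. D. Angluin. Learning regular sets from queries and counterexamples. *Information and Computation*, 1987.
3. T. Batu, F. Ergün, J. Kilian, A. Magen, S. Raskhodnikova, R. Rubinfeld, R. Sami. A sublinear algorithm for weakly approximating edit distance. STOC 2003.
4. D. Belazzougui, M. Cáceres, T. Gagie, P. Gawrychowski, J. Kärkkäinen, G. Navarro, A. Ordóñez, S. Puglisi, Y. Tabei. Block trees. *Journal of Computer and System Sciences*, 2021.
5. A. Blumer, A. Ehrenfeucht, D. Haussler, M. Warmuth. Occam's razor. *Information Processing Letters*, 1987.
6. E. Boyle, I. Dinur, N. Gilboa, Y. Ishai, N. Keller, O. Klein. Locality-preserving hashing for shifts with connections to cryptography. ITCS 2022. arXiv:2201.03041.
7. A. Daniely, G. Vardi. From local pseudorandom generators to hardness of learning. COLT 2021.
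8. G. Fici, N. Prezza, R. Venturini. Adaptive learning of compressible strings. *Theoretical Computer Science*, 2021. arXiv:2011.07143.
9. D. Gibney, C. Jin, T. Kociumaka, S. Thankachan. Near-optimal quantum algorithms for bounded edit distance and Lempel-Ziv factorization. SODA 2024. arXiv:2311.01793.
10. P. Indyk, R. Motwani. Approximate nearest neighbors: towards removing the curse of dimensionality. STOC 1998.
11. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. STOC 2019.
12. D. Kempa, T. Kociumaka. Lempel-Ziv (LZ77) factorization in sublinear time. FOCS 2024. arXiv:2409.12146.
13. T. Kociumaka, G. Navarro, N. Prezza. Toward a definitive compressibility measure for repetitive sequences. *IEEE Transactions on Information Theory*, 2023.
14. V. Kosoy. Stringological sequence prediction I: efficient algorithms for predicting highly repetitive sequences. arXiv:2603.26852, 2026.
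15. W. Krieger. On the subsystems of topological Markov chains. *Ergodic Theory and Dynamical Systems*, 1982.
16. S. Raskhodnikova, D. Ron, R. Rubinfeld, A. Smith. Sublinear algorithms for approximating string compressibility. RANDOM 2007. arXiv:0706.1084.
17. W. Rytter. Application of Lempel-Ziv factorization to the approximation of grammar-based compression. *Theoretical Computer Science*, 2003.
18. U. Vishkin. Deterministic sampling: a new technique for fast pattern matching. *SIAM Journal on Computing*, 1991.
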